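\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\DD}{\mathscr D}
\newcommand{\bD}{\mathbf D}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\Ed}{\mathcal E^\dagger}
\newcommand{\Od}{\mathcal O^\dagger}
\newcommand{\frkn}{\mathfrak N}
\newcommand{\GL}{\mathrm{GL}}
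\newcommand{\SL}{\mathrm{SL}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\Las}{L^{\mathrm{As}}}
\newcommand{\Lp}{{}_cL_p^{\mathrm{As}}(\Psi)}
\newcommand{\HIw}{\mathrm H^1_{\mathrm{Iw}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[$p$-adic Asai $L$-functions of arbitrary slope]{On $p$-adic Asai $L$-functions of Bianchi modular forms of arbitrary slope and their local zeta elements at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa theory, $p$-adic $L$-functions, $(\varphi,\Gamma)$-modules, Bianchi modular forms, Asai $L$-functions}

\begin{abstract}
Let $\Psi$ be a cuspidal Bianchi eigenform of weight $(k,k)$. Deo constructed a $p$-adic Asai $L$-function of $\Psi$ when $p$ is odd and the slope of $\Psi$ is less than $k+1$. We remove both restrictions, and prove that the slope is the smallest possible order of growth. More generally, with no hypothesis at $p$, we show that the twisted Asai $L$-values at $s=1,\dots,k+1$ are the dual exponentials of one class in the Iwasawa cohomology of a finite-dimensional Hodge--Tate representation of $\mathrm{Gal}(\overline{\QQ}_p/\Qp)$. This includes inert and ramified primes, and forms of infinite slope. It also decomposes Deo's $p$-adic $L$-function into finitely many bounded measures at every prime.
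\end{abstract}
\maketitle

\section{Introduction}

Coates and Perrin-Riou \cite{CPR} predict that the critical $L$-values of an ordinary motive are interpolated by a measure on $\Zp^\times$. Without ordinarity, Perrin-Riou \cite{PR} predicts a distribution for each suitable Frobenius eigenvalue, with order of growth given by its slope. In her picture these distributions come from a class in local Iwasawa cohomology, which we call a local zeta element.

For the Asai $L$-function of a Bianchi eigenform $\Psi$ of weight $(k,k)$, the ordinary case is due to Loeffler--Williams \cite{LW}; see also \cite{BGV}, and \cite{Na} for CM fields. Deo \cite{Deo} extended their construction to odd $p$ and slope less than $k+1$. He also decomposed his distributions into two bounded measures when $p$ splits, $\Psi$ is ordinary at one prime above $p$, and a further valuation condition holds at the other. Non-ordinary constructions for other groups can be found in \cite{Ro,KL,DR}.

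The bound on the slope excludes basic examples. If $\Psi$ comes from an elliptic curve which is supersingular at all primes above $p$, then every $p$-stabilization has slope $1=k+1$. In this article we treat every slope and every prime. The main difficulty lies at inert and ramified primes, where no $p$-adic local Langlands correspondence is available.

\subsection{The main results}

Let $p$ be any prime, let $F$ be an imaginary quadratic field of discriminant $-D$, and put $\delta=i\sqrt D$. Fix embeddings of $\overline\QQ$ into $\mathbb C$ and $\overline\QQ_p$. Let $\Psi$ be a normalized cuspidal eigenform of weight $(k,k)$, nebentypus $\epsilon$ and level $U_{F,1}(\frkn)$, where every prime above $p$ divides $\frkn$. Write $(N)=\frkn\cap\ZZ$ and $a_p=c(p\OO_F,\Psi)$. Let $E/\Qp$ be a finite extension containing $F$ and the Hecke eigenvalues $c(\mathfrak m,\Psi)$. As in \cite{LW,Deo}, for a primitive Dirichlet character $\theta$ of $p$-power conductor we put
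\[
\Las(\Psi,\theta,s)=L^{(N)}(\epsilon\theta^2,2s-2k-2)\sum_{m\ge1}c(m\OO_F,\Psi)\theta(m)m^{-s}.
\]
A superscript $(p)$ means that the sum is restricted to $p\nmid m$. Fix $c>1$ prime to $6N$, and let $\Omega_\Psi$ be the period recalled in Section \ref{prelim}. Put
\[
\mathfrak c(\theta,j)=\frac{\delta\,\bigl(c^2-c^{2j-2k}\epsilon(c)^{-1}\theta(c)^2\bigr)}{2\,(2\pi i)^{j+1}\,\Omega_\Psi}\quad\text{if }(-1)^j\theta(-1)=1 .
\]
If $(-1)^j\theta(-1)=-1$, a product containing $\mathfrak c(\theta,j)$ is understood to be $0$.

\begin{thmx}[Theorems \ref{exist}, \ref{optimal}]\label{A}
Suppose $a_p\ne0$, and let $h=v_p(a_p)$ be arbitrary.
\begin{enumerate}
\item There is an $h$-admissible distribution $\Lp$ on $\Zp^\times$ such that, for $0\le j\le k$ and $\theta$ of conductor $p^r$,
\begin{equation}\label{interp}
\int x^j\theta(x)\,d\,\Lp=j!\,p^{jr}G(\theta)\,\mathfrak e_p\,\mathfrak c(\theta,j)\,\Las(\Psi,\overline\theta,j+1).
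\end{equation}
Here $G(\theta)$ is the Gauss sum, $\mathfrak e_p=a_p^{-r}$ if $r>0$, and $\mathfrak e_p=1-p^j/a_p$ if $r=0$.
\item Each overconvergent $U_p$-eigenlift of the modular symbol of $\Psi$ determines such a distribution.
\item No distribution satisfying \eqref{interp} is $h'$-admissible for any $h'<h$.
\end{enumerate}
\end{thmx}

For $h<k+1$ the distribution is unique, so it is that of \cite{LW,Deo} up to the normalization of $\Omega_\Psi$. Part (3) is new in this range too. For $h\ge k+1$, part (1) does not determine the distribution, and is a weak statement on its own. Part (2) and Williams's control theorem \cite{Wi} give a canonical choice when $p$ splits and $v_p(c(\mathfrak p,\Psi))<k+1$ for each $\mathfrak p\mid p$ separately. This covers all stabilizations of a form of level prime to $p$ which is non-ordinary at both primes.

Our main result needs no hypothesis on $a_p$, and has a uniqueness statement at every slope. Put $\zeta_n=e^{2\pi i/p^n}$ and $K_n=\Qp(\zeta_n)$. Let $\Gamma=\{\sigma_u:u\in\Zp^\times\}$ be the Galois group of $\bigcup K_n$ over $\Qp$. Let $W$ be a finite-dimensional $E$-linear representation of $G_{\Qp}$, and let
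\[
\omega:W\longrightarrow E\otimes_{\Qp}\mathbb B^+_{\mathrm{dR}}/t^{k+1}
\]
be an equivariant $E$-linear map. For $0\le j\le k$, Tate's theorem shows that $\mathrm H^1(K_n,(\mathbb B^+_{\mathrm{dR}}/t^{k+1})(-j))$ is the $K_n$-line spanned by $t^j\log\chi_{\mathrm{cyc}}$. Hence $\omega$ induces a map
\[
\exp^*_\omega:\mathrm H^1(K_n,W(-j))\longrightarrow E\otimes K_n .
\]
If $W$ is de Rham, this is Kato's description of the dual exponential, paired with $\omega$. We write $z^{(n,j)}\in\mathrm H^1(K_n,W(-j))$ for the specialization of $z\in\HIw(\Qp,W)$.

\begin{thmx}[Theorem \ref{zeta}]\label{B}
For every $p$ and every $\Psi$, including those with $a_p=0$, there exist $W$, $\omega$ and $z\in\HIw(\Qp,W)$ such that
\begin{equation}\label{recip}
\sum_{u\in(\ZZ/p^n)^\times}\overline\theta(u)\,\sigma_u\exp^*_\omega\bigl(z^{(n,j)}\bigr)=(-1)^j\,\mathfrak c(\theta,j)\,L^{\mathrm{As},(p)}(\Psi,\overline\theta,j+1)
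\end{equation}
for all $n\ge2$, all characters $\theta$ modulo $p^n$ and all $0\le j\le k$.

One may require that $\omega$ be injective and that $z$ not come from a proper subrepresentation. The triple $(W,\omega,z)$ is then unique up to unique isomorphism, and $W$ is Hodge--Tate with weights in $\{0,k+1,2k+2\}$.
\end{thmx}

\begin{rem}
Our convention is that $\chi_{\mathrm{cyc}}$ has weight $1$, so these are the weights of the dual of the Asai representation of $\Psi$. We expect $W$ to be a subquotient of that four-dimensional representation. We do not prove this, and our proof gives no explicit bound for $\dim W$.
\end{rem}

\subsection{Outline of the construction}

We assemble the Asai--Eisenstein elements of \cite{LW} into one bounded functional on a subspace of completed cohomology. Its values on certain locally algebraic vectors $v_n$ are the critical $L$-values, and this gives the distribution at any finite slope. For elliptic modular forms, the use of functionals on completed cohomology goes back to Emerton \cite{Em} and Colmez--Wang \cite{CoW}.

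Let $\Pi$ be the $\Psi$-eigenspace in completed cohomology. We show that the sequences $(\mu(v_n))_n$, for $\mu$ in the dual of $\Pi$, span an \'etale $(\varphi,\Gamma)$-module of finite rank. This module is modelled on Colmez's Kirillov model \cite{Col3} and on Breuil's functor \cite{Br}. The idea of deducing finiteness from the annihilator of a graded module is due to Breuil--Herzig--Hu--Morra--Schraen \cite{BHHMS}. The idea of producing such annihilators from Casimir elements is due to Sorgdrager \cite{So}. We use a filtration for which one logarithm has a binomial symbol, which treats all primes at once.

For this we need $\Pi^{\la}$ to have an infinitesimal character, as conjectured in \cite{DPS}. Ivan\v ci\'c--McDonald \cite{IM} prove this for split $p$ under residual hypotheses. We follow their strategy, and use a vanishing theorem of A'Campo--Hevesi--Thorne--Whitmore \cite{AHTW} to obtain the case that we need without hypotheses.

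\subsection{Bounded $p$-adic Asai $L$-functions}

Let $(W,\omega,z)$ be the unique triple of Theorem \ref{B}, and let $d=\dim W$. Identify $\HIw(\Qp,W)$ with $\bD^\dagger(W)^{\psi=1}$. The image of this module under $1-\varphi$ is free of rank $d$ over $\OO_E[[\Gamma]][1/p]$ \cite[\S VI.1]{Col2}. Choose a basis $y_1,\dots,y_d$. The equation $(1-\varphi)z=\sum L_iy_i$ defines bounded measures $L_1,\dots,L_d$, for every $p$ and $\Psi$.

\begin{thmx}[Theorem \ref{decomp}]\label{C}
Suppose $0<h<k+1$. There is $\lambda\in\mathbb D_{\mathrm{crys}}(W^*)^{\varphi=a_p}$ such that each $\lambda(y_i)$ is the Amice transform of an $h$-admissible distribution $M_i$ on $\Zp^\times$, and
\[
\Lp=M_1L_1+\dots+M_dL_d .
\]
\end{thmx}

In contrast with \cite{Deo}, there is no condition on the splitting of $p$ and no partial ordinarity. On the other hand, the row $(M_i)$ is only as explicit as $W$.

\subsection{Plan of the article}
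Section \ref{prelim} fixes conventions. Section \ref{functional} defines the Asai--Eisenstein functional and computes its values, and Section \ref{distr} constructs the distribution. Section \ref{infchar} concerns the infinitesimal character, and Section \ref{phigamma} the $(\varphi,\Gamma)$-module. In Section \ref{last} we prove Theorems \ref{B}, \ref{A}(3) and \ref{C}.

\section{Preliminaries on Bianchi modular symbols}\label{prelim}

Write $\varpi$ and $\FF$ for a uniformizer and the residue field of $E$. Put
\[
\OO_p=\OO_F\otimes\Zp,\quad F_p=F\otimes\Qp,\quad \ell(b)=(b-\bar b)/\delta,\quad \bn(b)=\sm1b01,\quad \bs=\sm p001 .
\]
The map $\ell:\OO_F\to\ZZ$ has kernel $\ZZ$, and the pairing $\ell(bb')$ on $\OO_F$ is perfect.

\subsection{The differential form}
Let $V$ be the space of polynomials of degree at most $k$ in each of $X_1,X_2$, with
\[
(gP)(X_1,X_2)=(m_1X_1+m_2)^k(\bar m_1X_2+\bar m_2)^k\,P(g^{-1}X_1,\bar g^{-1}X_2),
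\]
where $(m_1,m_2)$ is the bottom row of $g^{-1}$. We regard polynomials in $x$ of degree at most $k$ as elements of $V$ through $x=(X_1-X_2)/\delta$.

Write $\be(w)=e^{2\pi iw}$. For $\xi\in F^\times$ and $P\in V$, define a $1$-form on $\mathbb H_3=\{(w,y)\in\mathbb C\times\mathbb R_{>0}\}$ by
\begin{gather*}
\eta_\xi(P)=\int_0^\infty P(X_1,X_2)\,\be(\xi X_1+\bar\xi X_2)\;y\,(\lambda\,d\bar w-2\,dy-\lambda^{-1}dw)\,\frac{du}u,\\
\lambda=iu\bar\xi/|\xi|,\qquad X_1=w+y\lambda,\qquad X_2=\bar w-y/\lambda .
\end{gather*}
Apart from the exponential, the integrand is a Laurent polynomial in $\lambda$ with exponents in $[-k-1,k+1]$. This is the projection to the minimal $\mathrm{SU}_2$-type $\mathrm{Sym}^{2k+2}$. The monomial $\lambda^\nu$ integrates to $2(i\bar\xi/|\xi|)^\nu K_\nu(4\pi|\xi|y)\be(\Tr\xi w)$. So the Fourier--Whittaker expansion (\cite[\S6]{Hi}, \cite[\S1.2]{Wi}) says that the harmonic form attached to $\Psi$ on the identity component is
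\[
\eta_\Psi=\sum_{\xi}c(\xi\delta\OO_F,\Psi)\,\eta_\xi ,
\]
up to a constant which we absorb into the period.

The form $\eta_\xi(P)$ is a fibre integral of the closed form $P\,\be(\xi X_1+\bar\xi X_2)\,dX_1\wedge dX_2$. Hence, for the action $(g\eta)(P)=(g^{-1})^*\eta(g^{-1}P)$,
\begin{equation}\label{translate}
\bn(b)\bs^n\eta_\xi=p^{-2n}\,\be(-\Tr(\xi b/p^n))\,\eta_{\xi/p^n}.
\end{equation}
If $\gamma\in\SL_2(\OO_F)$ has bottom row $(0,u)$ modulo $\frkn$, then $\gamma\eta_\Psi=\epsilon(u)^{-1}\eta_\Psi$.

\subsection{Completed cohomology}
Let $K^p$ be the prime-to-$p$ part of $U_{F,1}(\frkn)$, and let $\Delta_0=\mathrm{Div}^0\mathbb P^1(F)$. The completed cohomology $\widetilde{\mathrm H}^1_c$ of tame level $K^p$ is the space of functions
\[
v:\GL_2(\mathbb A_F^f)/K^p\longrightarrow\Hom(\Delta_0,\OO_E)[1/p]
\]
which are $\GL_2(F)$-equivariant and continuous for the supremum norm. It is an admissible unitary Banach representation of $\GL_2(F_p)$ \cite{Em}. Let $\Pi$ be the closed subrepresentation on which the Hecke operators away from $N$ act as on $\Psi$. The centre acts on $\Pi$ by a character, because every ray class contains a prime not dividing $N$.

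Choose $\Omega_\Psi$ so that the class of $\Psi$, divided by $\Omega_\Psi$, is defined over the field generated by $F$ and the Hecke eigenvalues \cite[Proposition 2.20]{LW}. This class is a $U_{F,1}(\frkn)_p$-equivariant map $\phi:V\to\Pi$. The symbol $\phi(P)(1)$ is integration of $\eta_\Psi(P)/\Omega_\Psi$ between cusps. The equation $U_p\Psi=a_p\Psi$ reads
\begin{equation}\label{Up}
\sum_{b\in\OO_F/p}\bn(b)\bs\,\phi\bigl(P(b+pX_1,\bar b+pX_2)\bigr)=a_p\,\phi(P).
\end{equation}

\section{The Asai--Eisenstein functional}\label{functional}

\subsection{Siegel units}
Let ${}_cC_{N'}\in\mathrm H^1(Y_1(N'),\ZZ)$ be the class of $\frac1{2\pi i}d\log{}_cg_{0,1/N'}$, where ${}_cg_{0,1/N'}$ is Kato's Siegel unit. For $N'=Np^m$ these classes are compatible under corestriction \cite[\S2]{Ka}.

Let $v\in\widetilde{\mathrm H}^1_c$ have norm at most $1$ and be fixed by $\bn(\Zp)$. Given $e$, the symbol $v(1)$ modulo $\varpi^e$ is invariant under $\Gamma_1(Np^m)\subset\SL_2(\ZZ)$ for large $m$. Its restriction to $\mathrm{Div}^0\mathbb P^1(\QQ)$ is then a class in $\mathrm H^1_c(Y_1(Np^m),\OO_E/\varpi^e)$. The pairing of this class with ${}_cC_{Np^m}$ does not depend on $m$. Passing to the limit over $e$ gives a functional of norm at most $1$,
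\[
\cZ:(\widetilde{\mathrm H}^1_c)^{\bn(\Zp)}\longrightarrow E .
\]

We use two facts about Kato's Eisenstein series $F^{(2l)}_{u/N'}$, whose constant term is $\zeta(1-2l)$.

The first is Kings's theorem (\cite[Theorem 4.4.4]{KLZ}, \cite[\S5]{LW}). Take coefficients in polynomials in $X$ of degree at most $2l-2$. The constant $1$ is $\Gamma_1(N'p^m)$-invariant modulo $p^m$. The corestrictions to $Y_1(N')$ of ${}_cC_{N'p^m}\otimes1$ converge to the rational class represented by
\begin{equation}\label{kings}
-N'^{\,2l-2}\bigl(c^2F^{(2l)}_{1/N'}-c^{2-2l}F^{(2l)}_{c/N'}\bigr)(X-\tau)^{2l-2}\,d\tau .
\end{equation}

The second \cite[\S4.2]{LLZ} is that, after analytic continuation, the series
\[
\mathrm E_u(\tau,s)=\sum_{(m_1,m_2)\equiv(0,u)\bmod N'}\frac1{(m_1\tau+m_2)^{2l}}\Bigl(\frac{\operatorname{Im}\tau}{|m_1\tau+m_2|^2}\Bigr)^{s+1-2l}
\]
satisfies $\mathrm E_u(\tau,0)=\pi(-4)^lN'^{\,2l-2}F^{(2l)}_{u/N'}(\tau)$.

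\subsection{Twisted vectors}
Let $\mathcal P_n$ be the space of functions on $\Zp$ which are polynomial of degree at most $k$ on each coset of $p^n\Zp$. For $f\in\mathcal P_n$ put
\[
\Theta_n(f)=\sum_{b\in\OO_F/p^n}\bn(b)\bs^n\,\phi\bigl(f(\ell(b)+p^nx)\bigr)\in\Pi .
\]
By the equivariance of $\phi$, the terms do not depend on the representatives $b$, and
\begin{equation}\label{equiv}
\sm ub01\Theta_n(f)=\Theta_n\Bigl(f\bigl(\tfrac{x-\ell(b)}u\bigr)\Bigr)\qquad(u\in\Zp^\times,\ b\in\OO_p).
\end{equation}
In particular $\Theta_n(f)$ is fixed by $\bn(\Zp)$.

\subsection{The integral formula}
The following is the formula of Ghate \cite{Gh} and Loeffler--Williams \cite[\S7]{LW}. We give a proof, since we need it for imprimitive twists and in our normalization.

\begin{prop}\label{formula}
Let $\theta$ be a character modulo $p^n$, and let $\chi$ be a function on $\ZZ/p^n$ with $\chi(ux)=\theta(u)\chi(x)$ for all units $u$. Put $\widehat\chi(m)=\sum_x\chi(x)\zeta_n^{mx}$. For $0\le j\le k$,
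\[
\cZ\Theta_n(\chi x^j)=j!\,p^{nj}\,\mathfrak c(\theta,j)\Bigl[L^{(N)}(\epsilon\overline\theta^2,2s-2k-2)\sum_{m\ge1}\widehat\chi(m)\,c(m\OO_F,\Psi)\,m^{-s}\Bigr]_{s=j+1}.
\]
\end{prop}

\begin{proof}
The symbol $\Theta_n(\chi x^j)(1)$ is integration of $\eta(x^j)/\Omega_\Psi$, where $\eta=\sum_b\chi(\ell(b))\,\bn(b)\bs^n\eta_\Psi$. By \eqref{translate}, the coefficient of $\eta_{m/p^n\delta}$ in $\eta$ is $p^{-n}\widehat\chi(-m)c(m\OO_F,\Psi)$.

Put $N'=Np^{2n}$ and $\nu=\epsilon\overline\theta^2$. Let $\gamma\in\Gamma_0(N')$ have lower right entry $u$. Then $\gamma\bn(b)\bs^n=\bn(b')\bs^n\gamma'$, where $\ell(b')\equiv u^{-2}\ell(b)$ modulo $p^n$ and $\gamma'$ has bottom row $(0,u)$ modulo $\frkn$. Hence $\gamma\eta=\nu(u)^{-1}\eta$.

Put $l=k-j+1$ and $Q_\tau=x^j\bigl((X_1-\tau)(X_2-\tau)\bigr)^{l-1}$. The linear map $(X-\tau)^{2l-2}\mapsto Q_\tau$ is $\SL_2(\QQ)$-equivariant and sends $1$ to $x^j$. The projection formula and \eqref{kings} give
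\[
\cZ\Theta_n(\chi x^j)=-\frac{c^2J_1(0)-c^{2-2l}J_c(0)}{\pi(-4)^l\,\Omega_\Psi},\qquad
J_u(s)=\int_{Y_1(N')}\eta(Q_\tau)\wedge\mathrm E_u(\tau,s)\,d\tau .
\]
The integrals converge because $\eta$ is cuspidal. For $\operatorname{Re}s$ large we unfold them. Only the terms with $\Tr\xi=0$ survive, so
\begin{gather*}
J_u(s)=\nu(u)^{-1}L^{(N)}(\nu,2s+2j-2k)\sum_{m\ne0}p^{-n}\widehat\chi(-m)\,c(m\OO_F,\Psi)\,I_{m/p^n}(s),\\
I_m(s)=\int_{\ZZ\backslash\mathbb H}y^{s+1-2l}\,\eta_{m/\delta}(Q_\tau)\wedge d\tau .
\end{gather*}

For $\xi=m/\delta$ the variable $\lambda$ is real, with sign opposite to that of $m$. Write $2+i(\lambda-\lambda^{-1})=\rho e^{i\alpha}$. Then $\rho=|\lambda+\lambda^{-1}|=2/\cos\alpha$ and $|d\lambda/\lambda|=\frac12\rho\,|d\alpha|$. On $\mathbb H$, where $\tau=w+iy$, we have
\begin{gather*}
x=i\sgn(m)\,y\rho/\sqrt D,\qquad (X_1-\tau)(X_2-\tau)=-y^2\rho e^{i\alpha},\\
(\lambda\,d\bar w-2\,dy-\lambda^{-1}dw)\wedge d\tau=\rho e^{i\alpha}\,dw\wedge dy .
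\end{gather*}
The exponential factor is $\be(mx)$. Integrating over $y$ gives
\[
I_m(s)=(-1)^{l-1}\Bigl(\frac{i\sgn m}{\sqrt D}\Bigr)^j\frac{\Gamma(s+j+1)}{(2\pi|m|/\sqrt D)^{s+j+1}}\cdot\frac12\int_{-\pi/2}^{\pi/2}\rho^{l-s}e^{il\alpha}\,d\alpha .
\]
By Cauchy's beta integral, the last integral is
\[
\frac{4^{l-s}\,\pi\,\Gamma(1-l+s)}{\Gamma(1+s/2)\,\Gamma(1-l+s/2)},
\]
whose value at $s=0$ is $4^l\pi/2$. Therefore
\[
-\frac{I_m(0)}{\pi(-4)^l}=\frac{\delta\,j!\,(-\sgn m)^j}{4\,(2\pi i|m|)^{j+1}} .
\]
Combining the terms $m$ and $-m$ produces the factor $1+(-1)^j\theta(-1)$. Continuation to $s=0$ now proves the formula.
\end{proof}

The functions $\chi x^j$ span $\mathcal P_n$ after extension of scalars. The function $1_{p\Zp}(x)\chi(x/p)$ on $\ZZ/p^{n+1}$ has the same transform $\widehat\chi$. Hence
\begin{equation}\label{norm}
\cZ\Theta_{n+1}\bigl(1_{p\Zp}(x)f(x/p)\bigr)=\cZ\Theta_n(f)\qquad(f\in\mathcal P_n).
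\end{equation}

\section{Construction of the $p$-adic distribution}\label{distr}

\begin{thm}\label{exist}
Parts (1) and (2) of Theorem \ref{A} hold.
\end{thm}

\begin{proof}
By \eqref{Up}, $\Theta_{n+1}=a_p\Theta_n$ on $\mathcal P_n$. So $\mu_\Psi(f)=a_p^{-n}\cZ\Theta_n(f)$ defines a functional on $\bigcup\mathcal P_n$. Since $\Pi$ is unitary and $\cZ$ is bounded, there is a constant $C$ with
\[
\Bigl|\mu_\Psi\Bigl(1_{i+p^n\Zp}\cdot\bigl(\tfrac{x-i}{p^n}\bigr)^j\Bigr)\Bigr|\le Cp^{nh}\qquad(i\in\Zp,\ n\ge0,\ 0\le j\le k).
\]
If $h<k+1$, the theorem of Amice--V\'elu and Vi\v sik extends $\mu_\Psi$ uniquely to an $h$-admissible distribution.

Suppose $h\ge k+1$. Let $n(i)$ be the least $n\geq 0$ with $p^n>i$. The functions
\[
p^{\lfloor n(i)h\rfloor}\,1_{i+p^{n(i)}\Zp}\cdot\bigl(\tfrac{x-i}{p^{n(i)}}\bigr)^j\qquad(i\ge0,\ 0\le j\le h)
\]
form a Banach basis of $C^h(\Zp)$, and those with $j\le k$ form a basis of $\bigcup\mathcal P_n$ \cite[\S I.5]{Col1}. We extend $\mu_\Psi$ by zero on the others. The result is continuous on $C^h(\Zp)$, that is, $h$-admissible.

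In both cases let $\Lp$ be the restriction to $\Zp^\times$. For $r>0$, formula \eqref{interp} is Proposition \ref{formula} with $\chi=\theta$, since $\widehat\theta=G(\theta)\overline\theta$. For $r=0$, use the case $n=0$ and the equality $\mu_\Psi(1_{p\Zp}x^j)=p^ja_p^{-1}\mu_\Psi(x^j)$, which follows from \eqref{norm}.

An overconvergent eigenlift is a continuous equivariant extension $\Phi$ of $\phi$, from locally analytic functions on $\OO_p$ to $\widetilde{\mathrm H}^1_c$, which still satisfies \eqref{Up}. For $f$ locally analytic on $\Zp$, the vector $\Phi(f\circ\ell)$ is fixed by $\bn(\Zp)$, and
\[
\Phi(f\circ\ell)=a_p^{-n}\sum_{b\in\OO_F/p^n}\bn(b)\bs^n\,\Phi\bigl(f(\ell(b)+p^n\ell(\cdot))\bigr).
\]
Hence $f\mapsto\cZ\Phi(f\circ\ell)$ extends $\mu_\Psi$. Its norm on functions analytic on the cosets of $p^n\Zp$ is $O(p^{nh})$, so it is $h$-admissible.
\end{proof}

\section{The infinitesimal character}\label{infchar}

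\begin{thm}\label{inf}
The centre of $U(\mathfrak{gl}_2(F_p))$ acts on $\Pi^{\la}$ through the same character as on $V$.
\end{thm}

\subsection{The unitary group}
We may enlarge $E$ and shrink $K^p$. Let $\widetilde G=U(2,2)$ be the quasi-split unitary group attached to $F/\QQ$. Its Siegel parabolic $P$ has Levi subgroup $\mathrm{Res}_{F/\QQ}\GL_2$, and its locally symmetric spaces have real dimension $8$. Fix a neat tame level which is decomposed with respect to $P$ and meets the Levi in $K^p$. Fix a deep principal congruence subgroup $K_0\subset\widetilde G(\Qp)$, and let $S$ be the space of this level.

Put $\widetilde\Lambda=\OO_E[[K_0]][1/p]$. Let $\widetilde\DD=\varprojlim\widetilde\DD_\rho$ be the distribution algebra of $K_0$. The $\widetilde\DD_\rho$ are noetherian Banach algebras, and they and $\widetilde\DD$ are flat over $\widetilde\Lambda$. For an admissible Banach representation with dual $Q$, the dual of the locally analytic vectors is $\widetilde\DD\otimes Q$ \cite[\S\S4, 7]{ST}.

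Let $H_i$, $H_i^{\mathrm{BM}}$ and $H_i^\partial$ be the usual, Borel--Moore and boundary completed homology with coefficients in $E$. They are \emph{Hecke modules}, meaning finitely generated $\widetilde\Lambda$-modules with a commuting action of the unramified Hecke algebra $\TT$ over $\OO_E$. We use the following results.
\begin{enumerate}
\item[(a)] \cite{CE} There is a long exact sequence $H_i^\partial\to H_i\to H_i^{\mathrm{BM}}\to H_{i-1}^\partial$. There is a spectral sequence $\Ext^i(H_j,\widetilde\Lambda)\Rightarrow H^{\mathrm{BM}}_{8-i-j}$, which is Hecke equivariant up to the involution $g\mapsto g^{-1}$. The completed cohomology of a boundary stratum, with or without compact support, is induced from its Levi quotient. The spaces of the Levi quotients have dimensions $3$, $2$ and $0$, so $H_i^\partial=0$ for $i\ge4$.
\item[(b)] \cite[\S\S1.2, 2.2]{AHTW} Let $q\ne p$ be a split prime of hyperspecial level. Let $\Delta$ be the Hecke operator at $q$ with Satake transform $\prod_{i\ne j}(T_i/T_j-q)$. A non-zero integer multiple of a power of $\Delta$ kills $\mathrm H^i$ for $i<4$ and $\mathrm H^i_c$ for $i>4$ with coefficients $\OO_E/\varpi^e$, uniformly in $e$ and in the level away from $q$. So a power of $\Delta$ kills $H_i$ for $i<4$ and $H_i^{\mathrm{BM}}$ for $i>4$.
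\item[(c)] \cite[Theorem 2.3.3]{ACC} A cohomological cuspidal representation of $\widetilde G$ has a four-dimensional representation of $G_F$ attached to it. Its Hodge--Tate weights are the infinitesimal character of the coefficient system, up to a fixed normalization.
\item[(d)] \cite{PQ} The coefficients of the Sen polynomial are analytic functions on Chenevier's rigid space \cite{Ch} of determinants of the Galois group of a $p$-adic field.
\end{enumerate}

Call a Hecke module $Q$ \emph{controlled} if, for every $\rho$, each element of the centre $Z(\widetilde{\mathfrak g})$ of the enveloping algebra acts on $\widetilde\DD_\rho\otimes Q$ as a limit in operator norm of elements of $\TT[1/p]$. This property passes to Hecke-stable subquotients, by flatness. It also passes to $\Ext^i(Q,\widetilde\Lambda)$. Indeed, by the open mapping theorem, an endomorphism of $\widetilde\DD_\rho\otimes Q$ lifts to any given terms of a resolution by finite free modules with bounded loss of norm.

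\begin{lem}\label{controlled}
The quotient of $H_1^\partial$ by its $\Delta$-power torsion is controlled.
\end{lem}

\begin{proof}
By (a) and (b), $H_i[1/\Delta]=0$ for $i\ne4$. The operator $\Delta$ is fixed by the involution. Hence
\begin{equation}\label{ext}
H_1^\partial[1/\Delta]\cong H_2^{\mathrm{BM}}[1/\Delta]\cong\Ext^2(H_4,\widetilde\Lambda)[1/\Delta].
\end{equation}
Similarly, the kernel of $H_4\to H_4^{\mathrm{BM}}\to\Hom(H_4,\widetilde\Lambda)$ is killed by a power of $\Delta$. This kernel is the radical of the $\widetilde\Lambda$-valued intersection pairing on $H_4$. Choose $e$ so that $Q=\Delta^eH_4$ has no $\Delta$-torsion. By \eqref{ext} and finite generation, the module in the lemma is a subquotient of $\Ext^2(Q,\widetilde\Lambda)$. It is therefore enough to show that $Q$ is controlled.

Let $U$ run over the irreducible algebraic representations of $\widetilde G_E$ of regular highest weight. We claim that specialization to interior cohomology is injective:
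\begin{equation}\label{embed}
\widetilde\DD\otimes Q\hookrightarrow\prod_U\mathrm H^4_!(S,U)\otimes U^* .
\end{equation}
First, an element of $\widetilde\DD$ which kills every such $U$ is zero. To see this, multiply any highest weight matrix coefficient by the $p^m$-th powers of a regular one. These powers tend to $1$ as rigid analytic functions on $K_0$. So the ideal of such elements kills all algebraic functions. By density it kills all rigid analytic functions on $K_0$, and these include the Mahler basis. Second, the image of the intersection pairing in $\mathrm{End}(U)$ is given by cup product on compactly supported cohomology, which factors through interior cohomology. So an element of the kernel of \eqref{embed} pairs to zero with $H_4$. By flatness it is killed by a power of $\Delta$, and hence vanishes.

For regular $U$, interior cohomology is cuspidal, so $\TT$ acts on it semisimply. Let $Q^\circ\subset Q$ be a Hecke-stable lattice, finitely generated over $\OO_E[[K_0]]$. Let $\overline\TT$ be the closure of $\TT$ in $\mathrm{End}(Q^\circ)$. It is a compact semilocal ring. By \eqref{embed}, its elements are separated by cuspidal eigensystems. By (c) and \cite[Example 2.32]{Ch}, it carries a determinant of $G_F$. Restricting to a place above $p$ gives a continuous map $R\to\overline\TT$, where $R$ is a finite product of noetherian universal deformation rings of determinants.

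A sufficiently high power of the radical of $R$ maps $Q^\circ$ into any given open submodule. It therefore acts on $\widetilde\DD_\rho\otimes Q$ with norm at most $1/p$. So the action of $R[1/p]$ extends continuously to the ring $R^{\mathrm{rig}}$ of analytic functions on the generic fibre, in which $R[1/p]$ is dense. Given $C\in Z(\widetilde{\mathfrak g})$, (c) and (d) provide an element of $R^{\mathrm{rig}}$ which acts as $C$ on the image of $Q$ in each factor of \eqref{embed}. By injectivity it acts as $C$ on $\widetilde\DD\otimes Q$. Thus $Q$ is controlled.
\end{proof}

\subsection{Proof of Theorem \ref{inf}}
The Galois representation of $\Psi$ is not abelian. Otherwise, being de Rham \cite[Theorem 1.2.1]{AHTW}, it would come from two algebraic Hecke characters, contrary to cuspidality and strong multiplicity one. The kernel of $\widetilde{\mathrm H}^1_c\to\widetilde{\mathrm H}^1$ is a quotient of $\widetilde{\mathrm H}^0$ of the Bianchi boundary. The completed Hecke algebra of that group carries an abelian determinant. Hence $\Pi$ injects into $\widetilde{\mathrm H}^1$. So does the twist $\Pi(e)$ of $\Pi$ by the $e$-th power of the $p$-adic norm character of $\det$, for $e\in\ZZ$.

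The Siegel stratum is open in the boundary. The map from its compactly supported cohomology to its cohomology therefore factors through boundary cohomology. By (a), the continuous induction $\mathrm{Ind}_{P(\Qp)}^{\widetilde G(\Qp)}\Pi(e)$ embeds in the dual of $H_1^\partial$. The algebra $\TT$ acts on it by scalars, through the Satake map \cite[\S3]{NT}.

The four Satake parameters at $q$ form two pairs, coming from the two primes above $q$. Ratios within a pair differ from $q$, because the local components of $\Psi$ are generic. Twisting multiplies the other ratios by $q^{\pm2e}$. So the eigenvalue of $\Delta$ is non-zero for all but finitely many $e$. For these $e$, Lemma \ref{controlled} shows that $Z(\widetilde{\mathfrak g})$ acts by scalars on the locally analytic induction of $\Pi(e)^{\la}$. Evaluating at the identity, we see that its image under the Harish-Chandra map acts by scalars on $\Pi(e)^{\la}$.

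Over $E$ the Levi subalgebra is $\mathfrak{gl}_2\times\mathfrak{gl}_2\subset\mathfrak{gl}_4$. The centre of its enveloping algebra is $E[x_1,x_2]^{S_2}\otimes E[y_1,y_2]^{S_2}$. In suitably shifted coordinates, we have shown that
\[
(x_1+e)^m+(x_2+e)^m+(y_1-e)^m+(y_2-e)^m
\]
acts on $\Pi^{\la}$ by a scalar, for all $m$ and infinitely many $e$. So does each coefficient of this polynomial in $e$. Hence all the elements $x_1^m+x_2^m\pm(y_1^m+y_2^m)$ act by scalars, and they generate the centre. The scalars can be read off from $\phi(V)\subset\Pi^{\la}$.\qed

\section{An \'etale $(\varphi,\Gamma)$-module}\label{phigamma}

\subsection{Setup and notations}
Let $\Ed$ be the field of bounded Laurent series over $E$ which converge on some annulus $\rho\le|X|<1$. Its subring $\Od$ of series with integral coefficients is a discrete valuation ring with residue field $\FF((X))$. Put
\[
R_n=(E\otimes K_n)[t]/t^{k+1},\qquad \BB=\prod_nR_n\Big/\bigoplus_nR_n .
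\]
The maps $\iota_n:X\mapsto\zeta_ne^{t/p^n}-1$ make $\BB$ an $\Ed$-algebra. Let $\sigma_u$ act on $K_n$ as usual and send $t$ to $ut$. Put $(\varphi y)_n=y_{n-1}$ and $(\psi y)_n=p^{-1}\Tr_{K_{n+1}/K_n}y_{n+1}$. These operators extend the usual ones on $\Ed$, and $\psi(A\varphi(y))=\psi(A)y$ for $A\in\Ed$.

The function $f_n(x)=\iota_n(1+X)^x$ lies in $\mathcal P_n\otimes R_n$. Define
\[
v_n=\Theta_n(f_n)=\sum_{b\in\OO_F/p^n}\iota_n(1+X)^{\ell(b)}\,\bn(b)\bs^n\phi(e^{tx}),\qquad v_n'=\bs v_{n-1}.
\]
Let $M$ be the unit ball of the dual of $\Pi$, with the right action $(\mu g)(v)=\mu(gv)$. Define $\kappa,\kappa':M\to\BB$ by $\kappa(\mu)=(\mu(v_n))_n$ and $\kappa'(\mu)=(\mu(v'_n))_n$. The definitions and \eqref{equiv} give
\begin{gather}
\kappa'(\mu)=\varphi\kappa(\mu\bs),\qquad \kappa(\mu)=\sum_{b\in\OO_F/p}(1+X)^{\ell(b)}\kappa'(\mu\,\bn(b)),\label{k1}\\
\kappa'(\mu\,\bn(b))=(1+X)^{-\ell(b)}\kappa'(\mu)\quad(b\in p\OO_p),\qquad \sigma_u\kappa'(\mu)=\kappa'(\mu\diag(u^{-1},1)).\label{k2}
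\end{gather}
Let $\bD\subset\bD'$ be the $\Od$-spans of $\kappa(M)$ and $\kappa'(M)$.

\begin{thm}\label{finite}
We have $\bD=\bD'$, and this is an \'etale $(\varphi,\Gamma)$-module of finite rank over $\Od$. Its Sen operator is killed by $T(T-k-1)(T-2k-2)$.
\end{thm}

\subsection{Symbols of the Casimir elements}
If $p=2$ and $D$ is odd, put $a=(1+\delta)/2$ and $\nu=0$; we call this the exceptional case. Otherwise put $a=\delta/2$ and $\nu=\frac12v_p(\Nm a)\in\{0,\frac12\}$. Then $\OO_p=\Zp\oplus\Zp a$ and $\ell(a)=1$.

Let $u^+=\sm0100$, $u^0=\diag(\frac12,-\frac12)$ and $u^-=\sm0010$. Their $\OO_p$-span $\mathfrak l$ is stable under conjugation by $\GL_2(\OO_p)$. For a large integer $m$, let $G=\exp(p^m\mathfrak l)$ and $\Lambda=\OO_E[[G]]$. Since $\Pi$ is admissible and has a central character, $M$ is finitely generated over $\Lambda$. Put
\[
(x_1,\dots,x_6)=(u^+,au^+,u^0,au^0,u^-,au^-),\quad g_i=\exp(p^mx_i),\quad b_i=g_i-1,\quad\partial_i=\log g_i .
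\]
Elements of $\Lambda$ are written uniquely as $\sum c_\alpha b_6^{\alpha_6}\cdots b_1^{\alpha_1}$.

The function $\mathcal N(w)=\min_{n\in\ZZ}(p^nw-n)$ is an increasing bijection $\mathbb R_{>0}\to\mathbb R$, with $\mathcal N(pw)=\mathcal N(w)+1$. The minimum is attained twice if $\mathcal N(w)\in\frac1{p-1}+\ZZ$, and once otherwise. Define rational weights $w_i$ by $\mathcal N(w_i)=\frac1{p-1}+e_i$, where
\begin{gather*}
e_1=2,\qquad e_2=0,\qquad e_3=\tfrac18,\qquad e_4=\tfrac18+\nu,\\
e_5=\min\bigl(v_p(\Tr a)+2e_3,\ v_p(2)+e_3+e_4\bigr),\qquad e_6=2e_4 .
\end{gather*}
The numbers $e_3,\dots,e_6$ are not integers, and
\begin{equation}\label{weights}
w_2=\tfrac1{p-1},\qquad w_2<w_3\le w_4<pw_2,\qquad w_5,w_6<p^2w_2 .
\end{equation}

For $r\ge0$ put
\[
\deg_r\Bigl(\sum c_\alpha b^\alpha\Bigr)=\min_\alpha\Bigl(v_p(c_\alpha)+p^{-r}\sum_iw_i\alpha_i\Bigr).
\]
For $m$ large, the values $2w_i$ on the ordered basis $(g_i)$ define a $p$-valuation on $G$. So $\deg_r$ is a ring filtration \cite[Proposition 4.2]{ST}. Let $\DD_r$ be the corresponding completion of the distribution algebra of $G$. The commutators of the $g_i$ lie in $G^{p^m}$. Hence, for $m$ and $r$ large, $\operatorname{gr}\DD_r$ is the commutative ring $\FF[\bar\varpi^{\pm1}][b_1,\dots,b_6]$, where $\bar\varpi$ is the symbol of $\varpi$. In the same way the weights $w_i$ filter $\Lambda/\varpi$, with graded ring $\FF[b_1,\dots,b_6]$.

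Let $\mu\in M$, and let $I\subset\Lambda$ be the right ideal which kills it. Let $J\subset\FF[b_1,\dots,b_6]$ be the graded ideal of the image of $I$ in $\Lambda/\varpi$. The next lemma is a variant of results in \cite{ST,So}.

\begin{lem}\label{groebner}
For large $r$, the symbol of every element of $I\DD_r$ lies in $J[\bar\varpi^{\pm1}]$.
\end{lem}

\begin{proof}
Since $M$ is torsion-free, $I\cap\varpi\Lambda=\varpi I$. Choose finitely many $h_i\in I$ whose reductions have symbols generating $J$. They generate $I$. Choose finitely many generators of the homogeneous relations among these symbols. They lift to relations among the reductions of the $h_i$, and then to relations among the $h_i$, because $I\cap\varpi\Lambda=\varpi I$.

For large $r$, the degree of $\varpi$ exceeds the finitely many degrees involved. So the $h_i$ and the lifted relations keep the same symbols in $\operatorname{gr}\DD_r$. Now let $y=\sum h_iy_i\ne0$. If $\min\deg_r(h_iy_i)<\deg_ry$, the leading terms form a relation. Subtracting a combination of the lifted relations then increases this minimum. Degrees are discrete, so after finitely many steps the minimum equals $\deg_ry$. The symbol of $y$ then lies in $J[\bar\varpi^{\pm1}]$.
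\end{proof}

\begin{lem}\label{casimir}
There is an integer $N_0$ with $(b_2b_i)^{N_0}\in J$ for $i=3,4,5,6$.
\end{lem}

\begin{proof}
The two Casimir elements of $\mathfrak{sl}_2(F_p)\otimes_{\Qp}E$ have quadratic parts proportional to
\[
(\partial_4-a'\partial_3)^2+(\partial_2-a'\partial_1)(\partial_6-a'\partial_5),
\]
where $a'$ runs over the two images of $a$ in $E$. Substitute $a'^2=a'\Tr a-\Nm a$ and separate the coefficients of $1$ and $a'$. By Theorem \ref{inf}, $\Pi^{\la}$ is killed by two elements of the form
\begin{align*}
C_0&=\partial_4^2-\Nm(a)\partial_3^2+\partial_2\partial_6-\Nm(a)\partial_1\partial_5+\text{terms of order at most }1,\\
C_1&=\Tr(a)\partial_3^2-2\partial_3\partial_4-\partial_2\partial_5-\partial_1\partial_6+\Tr(a)\partial_1\partial_5+\text{terms of order at most }1 .
\end{align*}
By flatness of the distribution algebra, $C_0,C_1\in I\DD_r$.

For large $r$ we have $\deg_r\partial_i=\frac1{p-1}-r+e_i$. The terms of order at most $1$, and those containing $\partial_1$, do not contribute to the symbols. Denote symbols by bars. By the choice of the $e_i$,
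\[
\bar C_0=\bar\partial_4^2-\overline{\Nm a}\;\bar\partial_3^2+\bar\partial_2\bar\partial_6,\qquad
\bar C_1=\begin{cases}\bar\partial_3^2-\bar\partial_2\bar\partial_5&\text{in the exceptional case,}\\-\bar2\,\bar\partial_3\bar\partial_4-\bar\partial_2\bar\partial_5&\text{otherwise.}\end{cases}
\]
In the exceptional case the middle term of $\bar C_0$ is absent if $\Nm a$ is even. For $i\ge3$, $\bar\partial_i$ is a unit times a power of $b_i$. On the other hand
\[
\bar\partial_2=\bar p^{\,-r}b_2^{p^r}+\bar p^{\,-r-1}b_2^{p^{r+1}} .
\]

Let $\beta\in\overline\FF{}^6$ be a zero of $J$ with $\beta_2\ne0$. By Lemma \ref{groebner}, $\bar C_0$ and $\bar C_1$ vanish at $\beta$ for \emph{every} value of $\bar\varpi$ in $\overline\FF{}^\times$. Choose a value at which the binomial $\bar\partial_2$ vanishes. The two equations give $\beta_3=\beta_4=0$. Next choose a value at which it does not vanish. They now give $\beta_5=\beta_6=0$. The Nullstellensatz finishes the proof.
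\end{proof}

\subsection{Finite generation}
Put $Y=(1+X)^{-p^m}-1$. Then $b_1v_n'=0$ and $b_2v'_n=\iota_n(Y)v_n'$. Fix a large $r$, and write $\deg=\deg_r$. Give $Y$ the same degree as $b_2$. For $\alpha=(\alpha_3,\dots,\alpha_6)$, write $b^\alpha=b_6^{\alpha_6}\cdots b_3^{\alpha_3}$.

\begin{prop}\label{estimate}
There are finitely many $y_i\in\kappa'(M)$ and a constant $C$ with the following property. For all $\mu\in M$ and $\lambda\in\Lambda$,
\[
\kappa'(\mu\lambda)=\sum_iA_iy_i,\qquad \deg A_i\ge\deg\lambda-C,
\]
where each $A_i$ is a Laurent series in $Y$ over $\OO_E$ whose terms have degrees tending to infinity. In particular $\bD'$ is finite free over $\Od$.
\end{prop}

\begin{proof}
Since $M$ is finitely generated, it is enough to treat one fixed $\mu$.

We first bound $b^\alpha v_n'$ for large $n$. Let $U_n$ be the span of $\bs\,\GL_2(\OO_p)\,\bs^{n-1}\phi(V)$. It is finite-dimensional and $G$-stable, and $v_n'\in U_n\otimes R_n$. The group $\exp(p^{n-1}\mathfrak l)$ is normalized by $\GL_2(\OO_p)$, and $\bs^{1-n}\exp(p^{n-1}\mathfrak l)\bs^{n-1}$ lies in $U_{F,1}(\frkn)_p$. So $\bs\exp(p^{n-1}\mathfrak l)\bs^{-1}$ acts on $U_n$ as on a sum of copies of $V$.

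Put $r'=n-m-1$. The last group contains $g_3^{p^{r'}}$, $g_4^{p^{r'}}$, $g_5^{p^{r'-1}}$ and $g_6^{p^{r'-1}}$. The eigenvalues of the $g_i$ on $V$ are $1$ modulo $p$. Hence the eigenvalues of $b_3,b_4$ on $U_n$ have valuation at least $p^{1-r'}w_2$, and those of $b_5,b_6$ have valuation at least $p^{2-r'}w_2$. Also $\iota_n(Y)$ is a scalar of valuation $p^{-r'}w_2$ times a unipotent element. By \eqref{weights}, there is a constant $C_n$ with
\begin{equation}\label{bound}
v_p\bigl(\iota_n(Y)^\beta\mu(b^\alpha v_n')\bigr)\ge p^{-r'}\Bigl(w_2\beta+\sum w_i\alpha_i\Bigr)-C_n\qquad(\beta\in\ZZ).
\end{equation}

Let $\mathcal S$ be the module of formal series $\sum c_{\alpha,\beta}\,b^\alpha Y^\beta$, with $c_{\alpha,\beta}\in\OO_E$ and $\beta\in\ZZ$, whose terms have degrees tending to infinity. Define $\mathrm{ev}_n(b^\alpha Y^\beta)=\iota_n(Y)^\beta\mu(b^\alpha v_n')$. If $r'\ge r$, then \eqref{bound} gives $v_p(\mathrm{ev}_nA)\ge p^{r-r'}\deg A-C_n$. So $\mathrm{ev}_n$ is continuous on $\mathcal S$. Let $\mathrm{pr}:\Lambda\to\mathcal S$ be the substitution $b_1=0$, $b_2=Y$. It does not lower degrees, and $\mathrm{ev}_n\mathrm{pr}(\lambda)=\mu(\lambda v_n')$.

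By Lemma \ref{casimir}, and since $r$ is large, there is $h_i\in I$ with symbol $(b_ib_2)^{N_0}$ for each $i\ge3$. Suppose $\alpha_i\ge N_0$, and let $\alpha'$ be obtained by lowering $\alpha_i$ by $N_0$. The series $\mathrm{pr}(h_ib^{\alpha'})Y^{\beta-N_0}$ is killed by every $\mathrm{ev}_n$. It equals $b^\alpha Y^\beta$ plus terms of higher degree.

Degrees are discrete and $\mathcal S$ is complete. So successive subtraction replaces $\mathrm{pr}(\lambda)$ by a series with the same evaluations and no smaller degree, in which all $\alpha_i<N_0$. We take for the $y_i$ the finitely many corresponding elements $\kappa'(\mu b^\alpha)$. The coefficients $A_i$ lie in $\Od$. Thus $\bD'$ is finitely generated and torsion-free over a discrete valuation ring.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}
We first show that the finite-dimensional $\FF((X))$-vector space $Q=\bD'/(\bD+\varpi\bD')$ is zero. For a function $f:\OO_F/p\to\FF_p$, define $\kappa^f:M\to Q$ by
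\[
\kappa^f(\mu)=\sum_{b\in\OO_F/p}f(b)(1+X)^{\ell(b)}\kappa'(\mu\,\bn(b)).
\]
By \eqref{k1}, $\kappa^1=0$.

Suppose $\kappa^f=0$, and let $b'\in\OO_F$. For large $e$, let $\tau=\exp(-\log(1-p^eb')u^0)\in G$. Then $\tau\,\bn(b)=\bn(b)\,\tau\,\bn(p^eb'b)$. By \eqref{k2}, we have in $Q$
\[
\kappa'(\mu\tau\,\bn(b))=(1+X^{p^e})^{-\ell(b'b)}\bigl(\kappa'(\mu\,\bn(b))+\kappa'(\mu\,\bn(b)(\tau-1))\bigr).
\]
The element $\tau$ is a $p^{e-m}$-th power in the closed subgroup generated by $g_3$ and $g_4$. So, modulo $\varpi$, the element $\tau-1$ has degree at least $p^{e-m-r}w_3$. By Proposition \ref{estimate}, the last term has $X$-adic valuation at least $p^ew_3/w_2-O(1)$. Recall that $w_3>w_2$.

Now divide the equation $\kappa^f(\mu\tau)-\kappa^f(\mu)=0$ by $X^{p^e}$, and let $e\to\infty$. We obtain $\kappa^{f'}=0$ for $f'(b)=f(b)\ell(b'b)$. The linear forms $\ell(b'\,\cdot)$ generate the algebra of all functions on $\OO_F/p$. Hence $\kappa^f=0$ for every $f$. Taking the indicator function of $0$ shows that $Q=0$. By Nakayama's lemma, $\bD=\bD'$.

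Since $M\bs=M$, \eqref{k1} says that $\bD'$ is the $\Od$-span of $\varphi(\bD)$. So $\bD$ is an \'etale $\varphi$-module. It is $\Gamma$-stable by \eqref{k2}. The action is continuous, because $\kappa'$ is continuous on the compact module $M$ by Proposition \ref{estimate}.

For large $n$, the Sen module is the specialization of $\bD[1/p]$ at $X=\zeta_n-1$. Take a coordinate of $\kappa'(\mu)$ in a basis of $\bD$, and evaluate it at $\zeta_n-1$. By Proposition \ref{estimate}, this is a continuous functional of $\mu$. It is therefore given by a vector $v\in\Pi\otimes K_n$. The same estimate shows that $\|b_6^{\alpha_6}\cdots b_1^{\alpha_1}v\|$ decays geometrically in $\sum\alpha_i$. So $v$ is locally analytic, by Amice's criterion. By \eqref{k2}, it is killed by the Lie algebra of $\bn(\OO_p)$.

Let $H_1,H_2$ be the elements $\diag(1,0)$ of the two factors of $\mathfrak{gl}_2(F_p)\otimes E$. The highest weight of $V$ is $(0,-k)$ in each factor. Hence Theorem \ref{inf} gives $H_i(H_i+k+1)v=0$. By \eqref{k2}, the Sen operator acts on the specializations of the $\kappa'(\mu)$ through the action of $-H_1-H_2$ on these vectors $v$. The specializations span the Sen module, so the last assertion follows.\qed

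\section{The local zeta element and bounded $p$-adic $L$-functions}\label{last}

\subsection{The local zeta element}
The functor $\bD^\dagger$ is an equivalence between $E$-linear representations of $G_{\Qp}$ and \'etale $(\varphi,\Gamma)$-modules over $\Ed$, and $\HIw(\Qp,W)\cong\bD^\dagger(W)^{\psi=1}$ \cite{CC1,CC2}. Every $\varphi$-stable $\Ed$-subspace of an \'etale module is \'etale, and so is the quotient. Indeed, intersecting with an \'etale lattice puts the matrix of $\varphi$ in block triangular form.

\begin{thm}\label{zeta}
Theorem \ref{B} holds.
\end{thm}

\begin{proof}
Put $\bz_n=\cZ(v_n)=\sum_j\bz_{n,j}t^j$, and let $\bz=(\bz_n)\in\BB$. By the Hahn--Banach theorem, the restriction of $\cZ$ to $\Pi^{\bn(\Zp)}$ extends to an element of $M$. So $\bz\in\bD$. For $n\ge1$ we have $p^{-1}\Tr f_{n+1}(x)=1_{p\Zp}(x)f_n(x/p)$. By \eqref{norm}, $p^{-1}\Tr\bz_{n+1}=\bz_n$, and thus $\psi\bz=\bz$.

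We have $\bz_{n,j}=\cZ\Theta_n(\zeta_n^xx^j)/(j!\,p^{nj})$. Apply Proposition \ref{formula} to $\chi(x)=\sum_u\overline\theta(u)\zeta_n^{ux}$. Its transform is $\widehat\chi(m)=p^n\overline\theta(-m)$ for $p\nmid m$, and $0$ otherwise. This gives
\begin{equation}\label{zvalues}
\sum_u\overline\theta(u)\,\sigma_u(p^{-n}\bz_{n,j})=(-1)^j\,\mathfrak c(\theta,j)\,L^{\mathrm{As},(p)}(\Psi,\overline\theta,j+1).
\end{equation}

By Theorem \ref{finite}, the $(\varphi,\Gamma)$-submodule of $\BB$ over $\Ed$ generated by $\bz$ is $\bD^\dagger(W)$, for a Hodge--Tate representation $W$ with the stated weights. Let $z$ correspond to $\bz$. For large $n$, the $n$-th coordinate is $\iota_n$-semilinear and $\Gamma$-equivariant, and these coordinates are compatible under $\varphi$. Moreover $\varphi^{-n}$ carries a basis of $\bD^\dagger(W)$ to a basis of $\mathbb B^+_{\mathrm{dR}}\otimes W$. So the coordinates define an equivariant map $\omega$ with $\omega(\varphi^{-n}y)=y_n$, for each $y\in\bD^\dagger(W)$ and all large $n$.

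For any triple $(W,\omega,z)$ we claim that, for $n'$ large,
\begin{equation}\label{cc}
\exp^*_\omega\bigl(z^{(n,j)}\bigr)=p^{-n'}\Tr_{K_{n'}/K_n}\bigl(\text{coefficient of }t^j\text{ in }\omega(\varphi^{-n'}z)\bigr).
\end{equation}
For de Rham $W$ this is \cite[Th\'eor\`eme IV.2.1]{CC2}, and its proof applies in general, as follows. Let $\gamma$ generate $\mathrm{Gal}(K_\infty/K_n)$. By \cite{CC2}, the class $z^{(n,j)}$ is represented by the $W(-j)$-valued cocycle
\[
g\longmapsto\frac{\log\chi_{\mathrm{cyc}}(\gamma)}{p^n}\Bigl(\frac{g-1}{\gamma-1}\,z(-j)-(g-1)y\Bigr)
\]
for some $y\in\mathbb B^\dagger\otimes W(-j)$. Apply $\omega\circ\varphi^{-n'}$. The second term becomes a coboundary. The first is computed in $R_{n'}(-j)/(\gamma-1)$. The normalized trace of the coefficient of $t^j$ identifies this quotient with $E\otimes K_n$. This proves \eqref{cc}, and \eqref{recip} follows from \eqref{zvalues}.

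For uniqueness, let $(W,\omega,z)$ satisfy \eqref{recip}. By \eqref{cc} and \eqref{zvalues}, the map
\[
\bD^\dagger(W)\to\BB,\qquad y\mapsto(\omega(\varphi^{-n}y))_n
\]
sends $z$ to $\bz$. Its kernel is a $(\varphi,\Gamma)$-submodule, hence \'etale, and so equals $\bD^\dagger(\ker\omega)$. The two minimality conditions therefore hold exactly when the map is an isomorphism onto the module generated by $\bz$.
\end{proof}

\subsection{The order of growth}

\begin{thm}\label{optimal}
Part (3) of Theorem \ref{A} holds.
\end{thm}

\begin{proof}
Suppose $\mu$ satisfies \eqref{interp} and is $h'$-admissible with $h'<h$. Then $\mu$ agrees with $\mu_\Psi$ on locally constant functions on $\Zp^\times$. By \eqref{norm},
\[
\bz_{n,0}-\bz_{n-1,0}=a_p^n\int_{\Zp^\times}\zeta_n^x\,d\mu\longrightarrow0 .
\]
The sequences tending to zero form a $\varphi$-stable $\Ed$-subspace of $\BB/t$. Its intersection with the image of $\bD[1/p]$ is therefore \'etale. Choose a basis $\mathbf y$ of this intersection with $\varphi\mathbf y=A\mathbf y$, where $A$ has entries in $\Od$. For some $C$ and all large $n$,
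\[
\|\mathbf y_{n-1}\|\le|\zeta_n-1|^{-C}\,\|\mathbf y_n\| .
\]
The product $\prod_n|\zeta_n-1|^{-C}$ converges and $\mathbf y_n\to0$. Hence $\mathbf y_n=0$ for large $n$, and the intersection is zero. So $\int\zeta_n^x\,d\mu=0$ for large $n$. By \eqref{interp}, $\Las(\Psi,\overline\theta,1)=0$ for all even $\theta$ of large conductor.

We show that this is false. The primitive Asai $L$-function is automorphic \cite{Ra}, and $s=1$ is critical for even $\theta$ \cite[\S2]{LW}. Its functional equation relates $s=1$ to the point $k+1$ in the unitary normalization. It does not vanish there, by \cite[Theorem 5.1]{Sh} if $k=0$ and by absolute convergence if $k>0$. For $\theta$ of large conductor, $\Las(\Psi,\overline\theta,s)$ differs from it by finitely many fixed non-zero rational functions of $\overline\theta(q)q^{-s}$, for primes $q\ne p$. Finally, $\theta(q)$ takes any given value for only finitely many $\theta$.
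\end{proof}

\subsection{Decomposition of the distribution into measures}

\begin{thm}\label{decomp}
Theorem \ref{C} holds.
\end{thm}

\begin{proof}
Let $\mathcal R$ be the Robba ring, let $\mathcal R^+$ be its subring of power series, and let $\mathcal R_h\subset\mathcal R$ consist of the elements of growth $O(\log^h)$. The space $\mathcal R_h$ is an $\Ed$-vector space stable under $\varphi$ and $\Gamma$. Consider the map
\[
\mathcal R_h\to\BB,\qquad A\mapsto(a_p^n\iota_nA)_n .
\]
It commutes with $\Gamma$ and carries $a_p^{-1}\varphi$ to $\varphi$. An element of its kernel is divisible by $\log(1+X)^{k+1}$, and so vanishes, since $h<k+1$.

The Amice transform $\mathcal A=\int_{\Zp}(1+X)^xd\mu_\Psi$ maps to $\bz$. Hence the image contains $\bD^\dagger(W)$. Let $\lambda:\bD^\dagger(W)\to\mathcal R_h$ be the inverse map. It is $\Gamma$-equivariant and satisfies $\varphi\lambda=a_p\lambda\varphi$. By \cite[Th\'eor\`eme 0.2]{Ber}, it is an element of $\mathbb D_{\mathrm{crys}}(W^*)^{\varphi=a_p}$.

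If $\psi y=y$, then $\psi\lambda(y)=a_p^{-1}\lambda(y)$. The operator $\psi$ does not increase the supremum norm on polar parts, and $|a_p^{-1}|>1$. So $\lambda(y)\in\mathcal R^+$. Thus $\lambda((1-\varphi)y)=(1-\varphi\psi)\lambda(y)$ is the Amice transform of an $h$-admissible distribution on $\Zp^\times$. This defines the $M_i$. For $y=z$ we get $(1-\varphi\psi)\mathcal A$, which is the Amice transform of $\Lp$. It remains to apply $\lambda$ to $(1-\varphi)z=\sum L_iy_i$.
\end{proof}

\end{document}
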